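\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\newcommand{\er}{Erd\H{o}s--R\'enyi}
\newcommand{\E}{\mathsf{E}}
\newcommand{\prob}{\mathsf{P}}
\newcommand{\Ps}{P_{\mathrm{s}}}
\newcommand{\psiu}{\psi_{\mathrm{u}}}
\newcommand{\psia}{\psi_{\mathrm{a}}}
\newcommand{\lu}{\lambda_{\mathrm{u}}}
\newcommand{\la}{\lambda_{\mathrm{a}}}
\newcommand{\Iu}{I_{\mathrm{u}}}
\newcommand{\Ia}{I_{\mathrm{a}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks
\title{The Exact Alignment Threshold for Attributed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
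\begin{document}
\maketitle

\begin{abstract}
We determine the threshold for exact alignment in the attributed \er\ pair model of Zhang, Wang, Wang and Wang, for all edge distributions and any number of attributes. It is given by the minimum of three explicit quantities, which correspond to transpositions, to long cycles, and to permutations of large sets of users. If this minimum exceeds $\log n+\omega(1)$, the MAP estimator succeeds with high probability. If it is below $\log n-\omega(1)$, every estimator fails with high probability. No sparsity, symmetry or correlation condition is needed, and the $\omega(1)$ terms cannot be replaced by constants. For the \er\ pair, with or without seeds, we also find the additive constants. This closes the factor-of-two gap for the general \er\ pair and sharpens the known threshold for symmetric subsampling.
\end{abstract}

\section{Introduction}

Graph alignment asks for the hidden correspondence between the vertices of two correlated graphs. In de-anonymization, for example, a network with known user identities is used to identify the users of a second network. The standard model is the \er\ pair \cite{PG}, in which the two edge indicators of each vertex pair have a joint law $\bm p$. Zhang, Wang, Wang and Wang \cite{ZWWW} added public side information to it. In their model, $n$ users are also joined to $m$ labeled attributes, and these edges have a joint law $\bm q$.

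The basic question is: \emph{for which $(\bm p,m,\bm q)$ can all users be identified?} The achievability and converse bounds of \cite{ZWWW} agree up to $\pm\omega(1)$ under conditions on sparsity and correlation. Closing the gap without these conditions is posed there as an open problem. So is the case $m=0$ with a general law $\bm p$, where the known bounds differ by a factor of two.

We solve both problems. In Section~\ref{sec:main} we define an explicit quantity $\gamma=\min\{\gamma_1,\gamma_2,\gamma_3\}$, and we prove the following for every sequence of parameters.
\begin{itemize}
\item If $\gamma-\log n\to\infty$, the maximum a posteriori (MAP) estimator achieves exact alignment with high probability (w.h.p.).
\item If $\gamma-\log n\to-\infty$, every estimator fails w.h.p.
\end{itemize}
The three terms describe three causes of failure. Two users may be confused with each other ($\gamma_1$). A long cycle of users may be confused even though no pair is ($\gamma_2$). A large set of users may carry less information than is needed to order it ($\gamma_3$).

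Our contributions are as follows.
\begin{enumerate}
\item \emph{\textbf{Information-theoretic limits.}} Theorems~\ref{thm:ach} and~\ref{thm:con} match over the whole parameter space.
\item \emph{\textbf{Additive constants.}} For seeded and unseeded \er\ pairs, Theorem~\ref{thm:seed} decides whether exact alignment is achievable, except at two boundary values.
\item \emph{\textbf{Proof techniques.}} A Fourier trace formula compares error probabilities of cycles without losing polynomial factors. A transfer matrix with a height coordinate produces long confusable cycles. A convex-order comparison handles users whose attributes carry very different amounts of information.
\end{enumerate}

\subsection{Related work}

Cullina and Kiyavash \cite{CK} found the threshold for sparse \er\ pairs. Wu, Xu and Yu \cite{WXY} found it up to a factor $1\pm\epsilon$ for symmetric subsampling. Cullina, Mittal and Kiyavash \cite{CMK} found the leading term when only attributes are present. Almost fully seeded sparse graphs are treated in \cite{FN}. Section~\ref{sec:comp} compares our results with the best known bounds.

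Gaussian versions of the problem are studied in \cite{Gan,DCK} and, with both edges and features, in \cite{YC,YG,HTY}. The closest of these is the work of Ahmad Yarandi and Ganassali \cite{YG}, which determines the leading term of the threshold for Gaussian edges and high-dimensional Gaussian features.

We use several earlier ideas. Cycle decompositions and trace inequalities appear in \cite{CK,CMK,ZWWW}, and second moments over transpositions in \cite{Gan,WXY,ZWWW}. Controlling the score of the set of moved users separately from the permutation is from \cite{WXY}. Mutual-information converses appear in \cite{HM,WXY}, and ours uses the information-density argument of \cite{VH}. Long augmenting cycles are central to planted matching \cite{DWXY,KNW}. Confining the partial sums along a path in order to control a second moment is done in \cite{Ding,DWXY}, for independent edge weights.

\section{Model}

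\emph{\textbf{Vertices and edges.}} We use the model $\mathcal G(n,\bm p;m,\bm q)$ of \cite{ZWWW}. There are $n$ users, labeled by $[n]$, and $m\ge0$ attributes. For each unordered user-user pair and each user-attribute pair $e$, let $X_e,Y_e\in\{0,1\}$ indicate whether $e$ is an edge of $G_1$ and of $G_2$. The vectors $(X_e,Y_e)$ are independent. Their law is $\bm p=(p_{xy})$ for user-user pairs and $\bm q=(q_{xy})$ for user-attribute pairs. All of $\bm p,m,\bm q$ may depend on $n$ arbitrarily.

\emph{\textbf{Exact alignment.}} The users of $G_2$ are relabeled by an independent uniform permutation $\Pi^*$, which gives $G_2'$. An estimator sees $(G_1,G_2')$ and succeeds if it outputs $\Pi^*$. Let $\Ps$ be the success probability of the MAP estimator, which is the largest among all estimators. Logarithms are natural.

\section{Main results}\label{sec:main}

For real $t$, define
\[
\psiu(t)=\bigl|(p_{11}p_{00})^{1/2+\ii t}-(p_{10}p_{01})^{1/2+\ii t}\bigr|^2,\qquad
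\psiu=\psiu(0),\qquad \lu=\tfrac12\bigl(1+\sqrt{1-4\psiu}\bigr),
\]
and let $\Iu$ be the mutual information of $\bm p$. Define $\psia(t),\psia,\la,\Ia$ from $\bm q$ in the same way, and put $A=m\log(1/\la)$.

Let $\bar{\bm p},\bar{\bm q}$ be the products of the marginals of $\bm p,\bm q$. The attribute information of a user is $\imath=\sum_e\log(q_{X_eY_e}/\bar q_{X_eY_e})$, summed over its $m$ user-attribute pairs. Put $S=\max\{\imath,A\}$. Let $\bar S(\alpha)=\alpha^{-1}\int_0^\alpha F_S^{-1}(t)\,dt$, where $F_S^{-1}$ is the quantile function. Thus $\bar S(\alpha)$ is the mean of the lowest $\alpha$-fraction of $S$. Define
\begin{align}
\gamma_1&=-\frac12\log\int_{-\infty}^{\infty}(1-2\psiu(t))^n(1-2\psia(t))^m\,\frac{2\,dt}{\pi(1+4t^2)},\\
\gamma_2&=n\psiu+A,\\
\gamma_3&=\min_{1/n\le\alpha\le1}\Bigl\{\Bigl(1-\frac\alpha2\Bigr)n\Iu+\bar S(\alpha)\Bigr\},
\end{align}
and $\gamma=\min\{\gamma_1,\gamma_2,\gamma_3\}$.

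\begin{theorem}[General achievability]\label{thm:ach}
Consider $\mathcal G(n,\bm p;m,\bm q)$. If $\gamma-\log n\to\infty$, then $\Ps\to1$.
\end{theorem}

\begin{theorem}[Converse]\label{thm:con}
Consider $\mathcal G(n,\bm p;m,\bm q)$. If $\gamma-\log n\to-\infty$, then $\Ps\to0$.
\end{theorem}

When $\bm q=\bm p$, the attributes are seeds, and $m=0$ gives the \er\ pair. Here we can say more.

\begin{theorem}[Refined threshold for any number of seeds]\label{thm:seed}
Let $\bm q=\bm p$ and $\mu=(n+m)\sqrt{p_{11}p_{00}p_{10}p_{01}}$. Suppose that, with limits in $[-\infty,\infty]$,
\[
(n+m)\psiu-\log n\to\Delta_1,\qquad (\tfrac n2+m)\Iu-\log n\to\Delta_2 .
\]
\begin{enumerate}
\item[(a)] Suppose $\Delta_2>-1$. If $\Delta_1=\infty$, or if $\Delta_1>0$ and $\mu\to\infty$, then $\Ps\to1$.
\item[(b)] If $\Delta_2<-1$, or if $\Delta_1=-\infty$, or if $\Delta_1<0$ and $\mu\to\infty$, then $\Ps\to0$.
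\item[(c)] If $\Delta_1<\infty$ and $\mu=O(1)$, then $\limsup\Ps<1$.
\end{enumerate}
\end{theorem}

The next conditions are easier to evaluate. They nearly match whenever $\Iu\ge2\psiu$.

\begin{corollary}[Simplified conditions]\label{cor}
If $n\min\{\psiu,\Iu/2\}-\frac m2\log(1-2\psia)\ge\log n+\omega(1)$, then $\Ps\to1$. If $n\psiu-\frac m2\log(1-2\psia)\le\log n-\frac14\log\log n-\omega(1)$, then $\Ps\to0$.
\end{corollary}
The proof is in Appendix~\ref{app:cor}.

\begin{remark}[The $\omega(1)$ terms are necessary]
Take $p_{00}=1$, $q_{10}=q_{01}=0$, $m=n^3$ and $mq_{11}=\log n+z$ with $z$ fixed. Then $\gamma-\log n\to z$. W.h.p.\ no two users share an attribute, so only users without attributes are ambiguous. Their number converges in law to a Poisson variable $N$ of mean $e^{-z}$. Hence $\Ps\to\E[1/N!]\in(0,1)$.
\end{remark}

\begin{remark}[The minimum over $\alpha$]
The term $\alpha=1$ of $\gamma_3$ is the information per user, $\frac n2\Iu+m\Ia$, up to $O(1)$. Smaller $\alpha$ matters when the attributes identify some users and say nothing about others. For example, if $q_{10}=q_{01}=0$, $m=2^n$, $mq_{11}=1$ and $n\Iu=O(\log n)$, then $\gamma_3=(1-\frac1{2e})n\Iu+O(1)$.
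\end{remark}

\section{Comparison}\label{sec:comp}

\subsection{Attributed \er\ graph pair}
Theorem~1 of \cite{ZWWW} states that, for positively correlated edges,
\begin{equation}\label{eq:old}
\tfrac12n\psiu+m\psia-\log n\to\infty\quad\text{implies}\quad\Ps\to1.
\end{equation}
Since $\Iu\ge\psiu$, Corollary~\ref{cor} contains \eqref{eq:old}, and it removes the factor $\frac12$ when $\Iu\ge2\psiu$. In \cite{ZWWW} this factor is removed only under three sparsity conditions. The converse there involves only $p_{11}$ and $q_{11}$, and it bounds the error probability away from zero. Theorem~\ref{thm:con} is tight for all parameters, and the error probability tends to one.

\subsection{\er\ graph pair}
For general $\bm p$, the best known conditions are $n\psiu\ge2\log n+\omega(1)$ for achievability \cite{CK} and $n\psiu\le(1-\epsilon)\log n$ for the converse \cite{WXY}. By Theorem~\ref{thm:seed}, the threshold is
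\[
\min\{n\psiu,\ \tfrac12n\Iu\}=\log n\pm\omega(1).
\]
Each of the two conditions was known to be necessary to first order; see \cite[Theorem~4 and Remark~1]{WXY}. What is new is that together they suffice, and the precision.

The second condition can be the binding one. Let $G_2$ have a fixed density $p\in(0,1)$, and let $G_1$ keep each edge of $G_2$ with probability $s\to0$. Then $\psiu=ps(1-p)$ and $\Iu\sim ps\log(1/p)$. So $\Iu<2\psiu$ already at $p=\frac12$. The limiting ratio $\Iu/\psiu$ tends to $1$ as $p\to1$, so the factor $\frac12$ in \eqref{eq:old} cannot be improved uniformly.

Now take symmetric subsampling: $p_{11}=ps^2$ and $p_{10}=p_{01}=ps(1-s)$, with fixed $p\in(0,1)$. Near the threshold, $\mu\to\infty$ and $\Iu/\psiu\to(\log\frac1p-1+p)/(1-\sqrt p)^2>2$. Theorem~\ref{thm:seed} places the transition at $n\psiu=\log n\pm\epsilon$, where \cite{WXY} gives $(1\pm\epsilon)\log n$. Here $\gamma_1-\gamma_2\to\infty$ (Section~\ref{sec:seed}), so long cycles cause failure before transpositions do.

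\subsection{Seeded \er\ graph pair}
Corollary~2 of \cite{ZWWW} gives the threshold $(n+m)p_{11}=\log n\pm\omega(1)$ for symmetric subsampling with $1-p=\Theta(1)$ and $s=\Omega((\log n)^2/\sqrt n)$. Theorem~\ref{thm:seed} needs none of these assumptions. Edges between seeds are independent of everything else, so they play no role.

\subsection{Bipartite graph pair}
If $p_{00}=1$, then $\gamma=\min\{\gamma_1,\gamma_2\}$. In \cite{CMK}, achievability is proved when $-\frac m2\log(1-2\psia)\ge\log n+\omega(1)$, and the converse when this quantity is at most $(1-\epsilon)\log n$. For fixed $\bm q$ with positive entries and $\psia>0$, Laplace's method gives $\gamma=\gamma_1=-\frac m2\log(1-2\psia)+\frac14\log m+O(1)$. So both bounds are improved.

\section{Preliminaries}

The letter $C$ denotes an absolute constant that may change from line to line. We pass to subsequences freely, since it suffices to prove each conclusion along a further subsequence of any given one.

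\emph{\textbf{Reductions.}} For fixed $n$ and $m$, all quantities in our statements are continuous in $(\bm p,\bm q)$. They are also unchanged if one kind of edge is complemented in one graph. So we assume that all entries of $\bm p,\bm q$ are positive and that both correlations are positive.

Put $a=p_{11}p_{00}$, $b=p_{10}p_{01}$, $w=\log(a/b)>0$ and $\ell=\bm p/\bar{\bm p}$. Quotients, square roots and exponentials of matrices are taken entrywise. The squared singular values of $\sqrt{\bm p}$ have sum $1$ and product $\psiu$, so they are $\lu$ and $1-\lu$. Testing $\sqrt{\bm p}$ against the square roots of the marginals, and then using Jensen's inequality, gives
\begin{equation}\label{eq:basic}
\E\,\ell^{-1/2}\le\sqrt{\lu},\qquad \psiu\le1-\lu\le2\psiu,\qquad \psiu\le\log(1/\lu)\le\min\{\Iu,4\psiu\}.
\end{equation}
Direct computation gives $\psiu(t)\le\frac14$ and
\begin{equation}\label{eq:psit}
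\psiu=4\sqrt{ab}\,\sinh^2(w/4),\qquad \psiu(t)=\psiu+4\sqrt{ab}\,\sin^2(wt/2)\le(1+4t^2)\psiu .
\end{equation}
The same relations hold for $\bm q$. If $n\psiu+m\psia>4\log n$, then $\Ps\to1$ by \eqref{eq:old}, and none of our converse hypotheses holds. So from now on
\begin{equation}\label{eq:range}
n\psiu+m\psia\le4\log n .
\end{equation}

\emph{\textbf{The posterior.}} We may take $\Pi^*$ to be the identity. Let $\pi$ be a permutation of the users and $\cF$ a $\pi$-invariant set of pairs. Put $L_\cF(\pi)=\prod_{e\in\cF}P_e(X_e,Y_{\pi(e)})/P_e(X_e,Y_e)$, where $P_e$ is $\bm p$ or $\bm q$. Write $L(\pi)$ when $\cF$ consists of all pairs, and let $\cZ=\sum_\pi L(\pi)$. The posterior probabilities are $L(\pi)/\cZ$. The expected sum of their squares equals the expected posterior probability of the truth, so
\begin{equation}\label{eq:post}
\Ps^2\le\E[1/\cZ]\le\Ps .
\end{equation}

\emph{\textbf{Rows and columns.}} The \emph{row} of user $i$ over a set of vertices, called \emph{columns}, is $(x_i,y_i)=((X_{iv})_v,(Y_{iv})_v)$. The rows of $j$ users over all remaining vertices are i.i.d.\ with law $P_j=\bm p^{\otimes(n-j)}\otimes\bm q^{\otimes m}$.

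Let $P$ be a positive joint law and let $(x_i,y_i)$, $i\in\mathbb Z/k\mathbb Z$, be i.i.d.\ with law $P$. Put $Z=\sqrt P$ and $L_k=\prod_iP(x_i,y_{i+1})/P(x_i,y_i)$. With $\|\cdot\|$ the operator norm, define
\[
\lambda(P)=\|Z\|^2,\qquad\beta_k(P)=\E\sqrt{L_k},\qquad\theta_k(P)=\E\min\{1,L_k\}.
\]
We abbreviate $\lambda=\lambda(P_0)$, $\beta=\beta_2(P_0)$, $\theta=\theta_2(P_0)$ and $R=\beta/\lambda^2$. The following facts are proved in Appendix~\ref{app:facts}.

\begin{fact}\label{f:trace}
We have $\beta_k(P)=\tr(ZZ^\top)^k\ge\lambda(P)^k$. For $k\ge2$, $\beta_k(P)\le\lambda(P)^{k-2}\beta_2(P)$ and $\theta_k(P)\le\lambda(P)^{k-2}\theta_2(P)$. If $L,L'$ are the copies of $L_2$ formed from rows $1,2$ and from rows $1,3$, then $\E\sqrt{LL'}=\beta_3(P)$ and $\E[\min\{1,L\}\min\{1,L'\}]\le\theta_3(P)$.
\end{fact}

\begin{fact}\label{f:del}
We have $\theta=e^{-2\gamma_1}$, $\lambda=e^{-\gamma_2+o(1)}$, and $\beta=(1-2\psiu)^n(1-2\psia)^m\le C\theta\sqrt{\log n}$. Uniformly for $j\le\log^2n$, we have $\theta_2(P_j)\sim\theta$, $\beta_2(P_j)\sim\beta$ and $1\le\lambda(P_j)/\lambda\le1+n^{-1+o(1)}$. If $\cF$ consists of user-user pairs, then $\E L_\cF(\pi)=1$ and
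\begin{equation}\label{eq:int}
\E\bigl(\sqrt{L_\cF(\pi)}-1\bigr)^2\le4|\cF|\psiu .
\end{equation}
\end{fact}

\begin{fact}\label{f:mom}
Let $W\ge1$, and let $\zeta\le W$ be a random variable with $\E e^{-\zeta/2}\le1$. Then $\E\zeta^2\le CW\E\zeta$, and $\log\E e^{-z(\zeta-\E\zeta)}\le CWz^2\E\zeta$ for $0\le z\le\frac12$. If $W=4$, the last bound holds for $|z|\le\frac12$.
\end{fact}

\begin{fact}\label{f:score}
Let $g=\min\{\log\ell,4\}$, and let $J=\E g$ under $\bm p$.
\begin{enumerate}
\item[(i)] We have $\psiu\le J\le C\psiu$. Either $g=\log\ell$ and $J=\Iu$, or $\Iu\ge J\ge3\psiu$.
\item[(ii)] The two squared singular values of $Z_g=(\sqrt{p_{xy}e^{g(x,y)}})$ are at most $1$ and at most $C\psiu$.
\item[(iii)] Let $V$ be a sum of at most $jN$ independent terms $\pm(g-J)$, and let $\Gamma=N(J-\psiu)$. Then $\E V^2\le Cj\Gamma$, $\prob(V\le-j)\le e^{-j/(C(1+\Gamma))}$, and $\prob(V\le-C\tau\sqrt{1+\Gamma})\le e^{-\tau}$ for all $\tau\ge j$.
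\end{enumerate}
\end{fact}

\section{Proof of converse statement}

We state the lemmas for the three causes of failure, deduce Theorem~\ref{thm:con}, and then prove the lemmas.

\begin{lemma}[Transpositions]\label{l:trans}
If $n^2\theta/(1+n\lambda)\to\infty$, then $\Ps\to0$. If $n^2\theta/(1+n\lambda)=\Omega(1)$, then $\limsup\Ps<1$.
\end{lemma}

For long cycles we need a tilted law. Let $u,v$ be the positive unit top singular vectors of $Z=\sqrt P$, and put
\[
T(x,y)=\frac{u(x)Z(x,y)v(y)}{\sqrt{\lambda(P)}},\qquad \xi(x,y)=\log\frac{T(x,y)}{u(x)^2v(y)^2}.
\]
Then $T$ is a probability law with marginals $u^2$ and $v^2$. Since $\xi+\log(T/P)=\log(1/\lambda(P))$, we have
\begin{equation}\label{eq:xi}
\E_Te^{-\xi}=1,\qquad0\le\E_T\xi\le\log(1/\lambda(P)).
\end{equation}
For $P=P_j$, the law $T$ is a product over columns and $\xi$ is a sum over columns. For $P=P_0$, a constant $\kappa>0$ and a sequence $D$, consider the condition
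\begin{equation}\label{eq:H}
D\to\infty,\qquad D=O(\log n),\qquad\liminf T(|\xi-D|\le\epsilon D)\ge\kappa\ \text{ for every }\epsilon>0 .
\end{equation}

\begin{lemma}[Long cycles]\label{l:long}
If \eqref{eq:H} holds, $\log R=o(D)$ and $\liminf\kappa^2n\lambda>1$, then $\Ps\to0$.
\end{lemma}

\begin{lemma}\label{l:dich}
Along a subsequence, either $\beta/\theta=O(1)$, or \eqref{eq:H} holds for some $\kappa,D$ with $\log(\beta/\theta)=o(D)$. If $\bm q=\bm p$ and $\mu\min\{1,w^2\}\to\infty$, then \eqref{eq:H} holds with $\kappa=1$ for some $D$.
\end{lemma}

An \emph{attribute event} $\cA$ is an event determined by one user's row over the attributes and by an independent private random variable. Let $I_\cA$ be the mutual information between the two halves of this row, conditionally on $\cA$.

\begin{lemma}[Large sets]\label{l:genie}
Suppose $\Iu<3\psiu$, and let $\cA$ be an attribute event of probability $\alpha=n^{-o(1)}$. If
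\begin{equation}\label{eq:genie}
\limsup\bigl[I_\cA+(1-\alpha/2)n\Iu-\log(\alpha n)\bigr]<-1,
\end{equation}
then $\Ps\to0$.
\end{lemma}

\begin{lemma}\label{l:event}
If $n\lambda=O(1)$ and $\gamma_3-\log n\to-\infty$, then along a subsequence the hypotheses of Lemma~\ref{l:genie} hold for some $\cA$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:con}]
Suppose first that $n\lambda=O(1)$. Then $\gamma_2\ge\log n-O(1)$, so along a subsequence $n^2\theta\to\infty$ or $\gamma_3-\log n\to-\infty$. Lemma~\ref{l:trans} covers the first case, and Lemmas~\ref{l:genie} and~\ref{l:event} cover the second.

Now suppose that $n\lambda\to\infty$. By Lemma~\ref{l:trans} we may assume $n^2\theta=O(n\lambda)$. Then $\beta/\theta=R(n\lambda)^2/(n^2\theta)=\omega(R)$, and $R\ge1$. So the second alternative of Lemma~\ref{l:dich} holds, and $\log R=o(D)$. Lemma~\ref{l:long} completes the proof.
\end{proof}

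\subsection{Transpositions}

We identify a cyclic permutation $c$ with the set of users it moves when convenient. For a $k$-cycle $c$, let $L_c$ be the part of $L(c)$ coming from pairs with exactly one end in $c$. It has the law of $L_k$ for $P_k$. Disjoint cycles share user-user pairs, and the next lemma shows that this dependence is negligible.

\begin{lemma}\label{l:disj}
Let $k\le\log n$. Let $H_c$ be $\min\{1,L_c\}$ times the indicator of an event for the rows of $c$ over the remaining vertices. Suppose that this event is defined in the same way for all $k$-cycles and is invariant under permutations of the user columns. If $\E H_c\ge n^{-o(1)}\beta_k(P_k)$, then $\E H_cH_{c'}\le(1+o(1))(\E H_c)^2$ for disjoint $c,c'$.
\end{lemma}
\begin{proof}
Let $\cF$ be the set of pairs between $c$ and $c'$. Given the edges on $\cF$, the variables $H_c$ and $H_{c'}$ are independent. Let $\phi$ be the conditional expectation of $H_c/\E H_c$ given these edges. By Cauchy--Schwarz it suffices to show $\E\phi^2\le1+o(1)$.

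The law with density $H_c/\E H_c$ has relative entropy at most $\log(1/\E H_c)=O(\log^2n)$. Relative entropy with respect to a product law is superadditive over disjoint blocks of coordinates. There are $\lfloor n/k\rfloor-1$ disjoint blocks of $k$ user columns, all with the same marginal. Hence $\E\phi\log\phi\le n^{-1+o(1)}$, and Pinsker's inequality gives $\E|\phi-1|\le n^{-1/2+o(1)}$.

Since $H_c\le\sqrt{L_c}$, we also have $\phi\le\beta_k(P_{2k})\sqrt{L_\cF(c)}/\E H_c\le n^{o(1)}\sqrt{L_\cF(c)}$. Thus $\|\phi\|_2\le n^{o(1)}$, and by \eqref{eq:int},
\[
\E\phi^2-1\le\E\phi(\phi-1)_+\le n^{o(1)}\Bigl(\E|\phi-1|+\bigl\|\sqrt{L_\cF(c)}-1\bigr\|_2\|\phi\|_2\Bigr)=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:trans}]
For a transposition $c$ we have $L(c)=L_c$. Put $H_c=\min\{1,L_c\}$ and $H=\sum_cH_c$. Then $\cZ\ge1+H$ and $\E H\sim n^2\theta/2$. By Fact~\ref{f:del}, Lemma~\ref{l:disj} applies.

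Suppose $c,c'$ share one user. Write $L_c=L_c^\circ L_c'$, where $L_c^\circ$ uses the columns outside $c\cup c'$. Then $H_c\le\min\{1,L^\circ_c\}+2\sqrt{L^\circ_c}\,|\sqrt{L'_c}-1|$, and likewise for $c'$. Facts~\ref{f:trace} and~\ref{f:del} give
\[
\E H_cH_{c'}\le\theta_3(P_3)+C\sqrt{\psiu}\,\beta_3(P_3)\le2\lambda\theta .
\]
Therefore $\E H^2\le(1+o(1))(\E H)^2+C(1+n\lambda)\E H$. The two claims follow from \eqref{eq:post}, by the Chebyshev and Paley--Zygmund inequalities respectively.
\end{proof}

\subsection{Long cycles}

\begin{proof}[Proof of Lemma~\ref{l:long}]
Let $k=\lceil\sqrt D\rceil$, and fix $\delta>0$ with $\liminf\kappa^2e^{-2\delta}n\lambda>1$. In this proof $Z,u,v,T,\xi$ refer to $P_k$. Put $\lambda_*=\lambda(P_k)$ and $R_*=\beta_2(P_k)/\lambda_*^2$, so that $\lambda_*^k\sim\lambda^k$ and $R_*\sim R$. Condition \eqref{eq:H} still holds, because by \eqref{eq:xi} the $k$ deleted columns contribute $O(1)$ to $\xi$ in $L^1(T)$.

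For $l\ge0$ define
\[
K_l(x,y)=\frac{((ZZ^\top)^lZ)(x,y)}{\lambda_*^{l+1/2}u(x)v(y)},\qquad
d(x)=\frac{(ZZ^\top)^2(x,x)}{\lambda_*^2u(x)^2},\qquad d'(y)=\frac{(Z^\top Z)^2(y,y)}{\lambda_*^2v(y)^2}.
\]
Then $K_0=e^\xi$ and $\sqrt{L_k}=\prod_iK_0(x_i,y_{i+1})/K_0(x_i,y_i)$. Also $\E_Td=\E_Td'=R_*$. Cauchy--Schwarz and Fact~\ref{f:trace} give, respectively,
\begin{equation}\label{eq:K}
K_l(x,y)\le\sqrt{d(x)d'(y)}\quad(l\ge2),\qquad
\sum_{x,y}u^2v^2K_lK_{l'}=\frac{\beta_{l+l'+1}(P_k)}{\lambda_*^{l+l'+1}}\le R_*\quad(l+l'\ge1).
\end{equation}
The kernel $K_l$ is a product over columns. For a single user column it equals $1+((1-\lu)/\lu)^l(K_0-1)$, so it lies between $1$ and $K_0$.

\emph{\textbf{Step 1: balanced cycles.}} Let $\cH=\{h\in\mathbb Z:D/4\le\delta h\le3D/4\}$ and $\hat\xi=\lfloor\xi/\delta\rfloor$. Call the rows $(x_i,y_i)_{i\in\mathbb Z/k\mathbb Z}$ \emph{balanced} if $d(x_i),d'(y_i)\le e^{D/20}$ for all $i$ and there are heights $h_i,h_i'\in\cH$ with
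\[
h_i+h_i'=\hat\xi(x_i,y_i),\qquad h_i+h_{i+1}'=\hat\xi(x_i,y_{i+1}).
\]
The heights telescope. So balanced rows satisfy $e^{-\delta k}\le\sqrt{L_k}\le e^{\delta k}$, and for every arc $i,i+1,\dots,j$ of the cycle,
\begin{equation}\label{eq:arc}
\frac{\prod_{t=i}^{j-1}K_0(x_t,y_{t+1})}{\prod_{t=i}^{j}K_0(x_t,y_t)}\le e^{-\delta(h_i'+h_j)+\delta k}\le e^{-D/2+\delta k}.
\end{equation}
Define a matrix, with $h,h'\in\cH$, by
\[
\hat Z((x,h),(y,h'))=Z(x,y)\,\mathbf 1\{h+h'=\hat\xi(x,y),\ \max(d(x),d'(y))\le e^{D/20}\}.
\]
If $|\xi-D|\le\epsilon D$, the equation $h+h'=\hat\xi$ has at least $(1-2\epsilon-o(1))|\cH|$ solutions. By Markov's inequality, the restriction on $d,d'$ has $T$-probability $1-o(1)$. Testing $\hat Z$ against $u(x)/\sqrt{|\cH|}$ and $v(y)/\sqrt{|\cH|}$ therefore gives $\|\hat Z\|\ge(\kappa-o(1))\sqrt{\lambda_*}$. One height determines all the others, so
\begin{equation}\label{eq:bal}
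\E[\sqrt{L_k};\text{balanced}]\ge|\cH|^{-1}\tr(\hat Z\hat Z^\top)^k\ge\bigl((\kappa^2-o(1))\lambda\bigr)^k .
\end{equation}

\emph{\textbf{Step 2: chords.}} Call balanced rows \emph{good} if
\begin{equation}\label{eq:chord}
K_l(x_i,y_j)\le e^{D/5}\quad\text{for all $l,i,j$, except when $l=0$ and $j\in\{i,i+1\}$.}
\end{equation}
For $l\ge2$ this follows from \eqref{eq:K}. Consider a constraint with $l\le1$. Under the measure $\sqrt{L_k}\,P_k^{\otimes k}$, the pair $(x_i,y_j)$ has marginal $\lambda_*^ku^2v^2K_{l'}K_{l''}$, where $l'\le l''$ and $l'+l''=k-1$. Here $l'=0$ only if $j\in\{i,i+1\}$, so $l+l'\ge1$. On balanced rows $K_{l''}\le e^{D/20}$. Bound the indicator of a violation by $e^{-D/5}K_l$. By \eqref{eq:K}, the balanced rows violating this constraint have measure at most $\lambda_*^kR_*e^{-3D/20}$.

There are at most $2k^2$ such constraints, and their total is negligible compared with \eqref{eq:bal}. Hence $H_c=\min\{1,L_c\}\mathbf 1\{\text{the rows of $c$ are good}\}$ satisfies, for large $n$,
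\begin{equation}\label{eq:first}
\E H_c\ge(\kappa^2e^{-2\delta}\lambda)^k=\lambda^ke^{-o(D)} .
\end{equation}
Since $\beta_k(P_k)\le R_*\lambda_*^k$ and $D=O(\log n)$, Lemma~\ref{l:disj} applies.

\emph{\textbf{Step 3: pairs inside a cycle.}} Let $\xi_{\mathrm u}$ be the function $\xi$ for a single user column. Call $c$ \emph{quiet} if $|\xi_{\mathrm u}(X_e,Y_{e'})|\le n^{-1/10}$ for all pairs $e,e'$ inside $c$. Under $\bm p$ we have $\E(1-e^{-\xi_{\mathrm u}})^2=1-\lu\le2\psiu$. The total variation distance between $\bm p$ and $\bar{\bm p}$ is $2(a-b)\le\sqrt{\psiu}$. So $c$ is quiet w.h.p., independently of $H_c$. If it is quiet, then $L(c)\ge L_c/2$.

Put $H_c'=H_c\mathbf 1\{c\text{ quiet}\}$ and $H=\sum_cH'_c$, summed over the $(1-o(1))n^k/k$ cycles of length $k$. Then $\cZ\ge H/2$, and $\E H\to\infty$ by \eqref{eq:first}.

\emph{\textbf{Step 4: overlapping cycles.}} Let $c'\ne c$ share $r\ge1$ users with $c$. The shared users split into $s\ge1$ maximal directed arcs common to both cycles; an arc may be a single user. In $c'$ these arcs are joined by $s$ links. A link runs from the end $i$ of an arc to the start $j$ of the next, through $l\ge0$ users outside $c$. If $l=0$, then $j\notin\{i,c(i)\}$.

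Use a superscript $\circ$ for quantities computed over the columns outside $c\cup c'$. Integrating out the rows of $c'\setminus c$ gives
\begin{equation}\label{eq:links}
\E\bigl[\sqrt{L^\circ_{c'}}\bigm|\text{rows of $c$ over these columns}\bigr]
=\prod_{\text{arcs}}\bigl(\text{left side of \eqref{eq:arc}}\bigr)^\circ\prod_{\text{links}}(\lambda^\circ)^lK_l^\circ(x_i,y_j).
\end{equation}
Suppose $c$ is good and $c'$ is quiet. The at most $2k$ kernels in \eqref{eq:links} involve only shared users. Since $c'$ is quiet, restoring the columns $c'\setminus c$ changes each of them by a factor within $\exp(\pm kn^{-1/10})$. So \eqref{eq:arc} and \eqref{eq:chord} show that \eqref{eq:links} is at most $\lambda^{k-r}e^{-Ds/4}$.

Let $\mathcal B$ be the event that this last bound holds. It is determined by the rows on which \eqref{eq:links} conditions, and $H'_cH'_{c'}\le\mathbf 1_{\mathcal B}\sqrt{L_cL_{c'}}$. The ratios $L_c/L_c^\circ$ and $L_{c'}/L^\circ_{c'}$ have mean one and depend only on pairs inside $c\cup c'$. By Cauchy--Schwarz they contribute a factor at most one. Hence
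\[
\E H'_cH'_{c'}\le\lambda^{k-r}e^{-Ds/4}\,\E\sqrt{L_c^\circ}\le2R\lambda^{2k-r}e^{-Ds/4}.
\]
Given $c$ and $s$, there are at most $k^{3s}$ choices for the ordered arcs and the link lengths, and then at most $n^{k-r}$ choices for the new users. Since $n\lambda\ge1$, the sum over overlapping $c'\neq c$ is at most
\[
2R\lambda^k(n\lambda)^k\sum_{s\ge1}(k^3e^{-D/4})^s=o(\E H'_c\cdot\E H),
\]
by \eqref{eq:first}. With Lemma~\ref{l:disj} and $H'_c\le1$, this gives $\E H^2\le(1+o(1))(\E H)^2$. So $\cZ\to\infty$ in probability, and $\Ps\to0$ by \eqref{eq:post}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:dich}]
Let $\E^*$ denote expectation under the law $\sqrt{L_2}\,P_0^{\otimes2}/\beta$, under which the columns are independent. Then $\theta/\beta=\E^*e^{-|\log L_2|/2}$. This is at least the product, over the two kinds of column, of $\E^*e^{-|\Sigma|/2}$, where $\Sigma$ is that kind's contribution to $\log L_2$.

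Fix one kind, with $N$ columns. Let $a,b,w,Z_{xy},u_x,v_y,T_{xy},\xi_{xy}$ refer to one such column. Let $\Xi$ be the contribution of the $N$ columns to $\xi$, and put $D'=\E_T\Xi$. The variable $\Sigma$ is a sum of $N$ independent symmetric steps in $\{0,\pm w\}$. A step is nonzero with probability at most $8\sqrt{ab}\le\frac12$.

The singular vector equations give $u_x\ge Z_{xy}v_y$ and $v_y\ge Z_{xy}u_x$ for all $x,y$. Writing $\bar x=1-x$, we get $u_0u_1\ge Z_{x\bar y}Z_{\bar x\bar y}\max\{u_0^2,u_1^2\}$, and hence
\begin{equation}\label{eq:Tcell}
T_{xy}\ge Z_{xy}u_xv_y\ge Z_{xy}Z_{\bar xy}u_0u_1\ge\tfrac12\sqrt{ab}\qquad\text{for all }x,y.
\end{equation}
Also $\xi_{11}+\xi_{00}-\xi_{10}-\xi_{01}=w/2>0$. By symmetry assume $T_{11}\le T_{00}$. Put $\Delta=T_{11}T_{00}-T_{10}T_{01}\in(0,T_{11}]$. Then $T_{xy}-u_x^2v_y^2=(-1)^{x+y}\Delta$, so $W=\xi_{11}$ is the largest value of $\xi_{xy}$. Since $e^{\xi_{xx}}\le u_x^{-2}$, we get $\xi_{00}\le\log2$. It follows that $T_{xy}|\xi_{xy}|\le2\Delta$ for $xy\ne11$.

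\emph{Case 1: $NT_{11}=O(1)$.} With $T$-probability $\Omega(1)$, no column equals $11$. The expectation of $|\Xi|$ on this event is at most $6NT_{11}$. So $\Xi=O(1)$ with probability $\Omega(1)$. By \eqref{eq:Tcell}, $\E^*e^{-|\Sigma|/2}\ge(1-8\sqrt{ab})^N=\Omega(1)$.

\emph{Case 2: $NT_{11}\to\infty$.} Each term of $\sum_{x,y}(T_{xy}\xi_{xy}-T_{xy}+u_x^2v_y^2)$ is nonnegative, so $D'\ge NT_{11}(W-1)$. Fact~\ref{f:mom} and \eqref{eq:Tcell} give
\begin{equation}\label{eq:var}
\tfrac1{32}N\sqrt{ab}\,w^2\le N\sum_{x,y}T_{xy}\xi_{xy}^2\le C(1+W)D'\le C\Bigl(2+\frac{D'}{NT_{11}}\Bigr)D'.
\end{equation}
So the variances of $\Xi$ and $\Sigma$ are $O(D')+o(D'^2)$. If $D'=O(1)$, the two conclusions of Case~1 hold. If $D'\to\infty$, then $\Xi/D'\to1$ in probability, and $\E^*e^{-|\Sigma|/2}\ge e^{-o(D')}$ by Jensen's inequality.

If neither kind falls in this last case, then $\beta/\theta=O(1)$. Otherwise let $D$ be the sum of $D'$ over the kinds that do. Then $D=O(\log n)$ by \eqref{eq:xi}, and the first claim follows. For the second claim, treat all $n+m$ columns as one kind. Then \eqref{eq:Tcell} forces Case~2, and \eqref{eq:var} forces $D'\to\infty$.
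\end{proof}

\subsection{Large sets}

\begin{proof}[Proof of Lemma~\ref{l:genie}]
Let $P_\cA$ be the law of the attribute row given $\cA$. Let $Q$ be the product of its marginals, and put $\jmath=\log(P_\cA/Q)$. Under $P_\cA$, the variable $\jmath$ has mean $I_\cA\le\log n$, and $P_\cA(\jmath\le-t)\le e^{-t}$. So $\cA'=\cA\cap\{\jmath\le\log^3n\}$ has probability $\alpha(1-O(\log^{-2}n))$. Under $P_{\cA'}$, the variable $\log(P_{\cA'}/Q)$ has mean at most $I_\cA+o(1)$ and variance $O(\log^6n)$.

Reveal to the estimator the set $M$ of users for which $\cA'$ occurs, and the values of $\Pi^*$ outside $M$. W.h.p.\ $k=|M|=\alpha n(1+O(\log^{-2}n))$. There remain $k!$ equally likely candidates for $\Pi^*$, and only the pairs meeting $M$ are informative.

Let $\mathbb Q$ give these observations the product law with factors $\bar{\bm p}$ and $Q$. This law is the same for all candidates. Let $F$ be the log-likelihood ratio of the true candidate against $\mathbb Q$. Its mean is at most $k(I_\cA+(1-\alpha/2)n\Iu+o(1))$. By \eqref{eq:genie}, this is at most $\log k!-2\epsilon k$ for some fixed $\epsilon>0$. Since $\Iu<3\psiu$, we have $g=\log\ell$, and Fact~\ref{f:score} shows that $F$ has variance $O(k\log^6n)$. So $F\le\log k!-\epsilon k$ w.h.p.

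The decision regions of an estimator are disjoint, so their $\mathbb Q$-probabilities sum to at most one. Hence the probability of success together with $F\le\log k!-\epsilon k$ is at most $e^{-\epsilon k}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:event}]
Let $U=n\Iu$, and let $\alpha$ attain the minimum in $\gamma_3$. The hypotheses give $\bar S(\alpha)+(1-\alpha/2)U\le A+n\psiu-\omega(1)$. Since $\bar S(\alpha)\ge A$ and $U\ge n\psiu$, we get
\[
\Iu\le2\psiu,\qquad \alpha U\to\infty,\qquad\bar S(\alpha)\le A+\alpha U/2 .
\]
If $\alpha=\Omega(1)$, let $\cA$ select the lowest $\alpha$-fraction of $\imath$, with ties broken at random. Then
$I_\cA\le D(P_\cA\|\bar{\bm q}^{\otimes m})\le\E[\imath\mid\cA]+\log(1/\alpha)\le\bar S(\alpha)+O(1)$,
and \eqref{eq:genie} follows.

Now let $\alpha\to0$. We first show that a single shared attribute must be very informative. By \eqref{eq:basic}, $\prob(\imath\le A-t)\le e^{-t/2}$, so $\E S\le m\Ia+2$. By minimality, $\E S=\bar S(1)\ge A+(1-\alpha)U/2$. Thus $\Gamma=m\Ia-A\ge U/3$.

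Let $W$ be the largest value of $\log(\bm q/\bar{\bm q})$. By symmetry it is attained at $11$. Apply Markov's inequality to $S-A$ on its lowest $\alpha$-fraction, and Fact~\ref{f:mom} to $\zeta=\log(\la\bm q/\bar{\bm q})$. This gives
\[
\frac\alpha2\le\prob(\imath\le A+\alpha U)\le\prob(\imath\le A+\Gamma/2)\le\exp\Bigl(-\frac{\Gamma}{C(1+W)}\Bigr).
\]
Since $\log(2/\alpha)\le\log U$ and $\alpha\log(2/\alpha)\to0$, we obtain $W=\Omega(\Gamma/\log U)=\Omega(U/\log U)$ and $W/(\alpha U)\to\infty$. Moreover $m\Ia\ge mq_{11}(W-1)$ and $A\le4mq_{11}$. So $mq_{11}$ and $A$ are $O(\log U)$. Both marginal edge probabilities of $\bm q$ are at most $e^{-W}$, and $q_{10}q_{01}\le\bar q_{11}=q_{11}e^{-W}$.

Let $\cA$ be the event that the user has no attribute of type $11$. Its probability is $\alpha_0=(1-q_{11})^m\ge U^{-O(1)}=n^{-o(1)}$. The estimates above give
\[
A\ge m\psia\ge mq_{11}(1-4e^{-W/2})=\log(1/\alpha_0)-o(1).
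\]
Given $\cA$, the columns are i.i.d. Bounding the mutual information of each by its $\chi^2$-divergence gives $I_\cA\le2mq_{10}q_{01}=o(1)$.

Next, $\E[e^{-\imath};\cA^c]\le m\bar q_{11}$, so $\prob(S\le W/2)\le\alpha_0+mq_{11}e^{-W/2}\le\alpha_0+1/U$. Since $W/2-A\ge\alpha U/2$, it follows that
\[
\bar S(\alpha)-A\ge\alpha^{-1}(\alpha-\alpha_0-1/U)_+(W/2-A)\ge(\alpha-\alpha_0)U/2-\tfrac12 .
\]
Therefore $I_\cA+(1-\alpha_0/2)U+\log(1/\alpha_0)\le\gamma_3+1$, which gives \eqref{eq:genie}.
\end{proof}

\section{Proof of the general achievability}

Put $\rho(\pi)=\E[L(\pi)/\cZ]$. By \eqref{eq:post}, $1-\Ps\le\sum_{\pi\ne\mathrm{id}}\rho(\pi)$. We split this sum according to whether $\pi$ moves more than $k_0=K/(4\psiu)$ users, where $K>0$ is a constant. By \eqref{eq:range}, $k_0=\Omega(n/\log n)$. We often use $L(\pi)/\cZ\le\min\{1,L(\pi)\}\le\sqrt{L(\pi)}$.

\begin{lemma}[Few users moved]\label{l:few}
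Fix $K>0$. If $n^2\theta\to0$ and $n\lambda\le e^{-K}$, then $\sum\rho(\pi)\to0$, where the sum is over $\pi\ne\mathrm{id}$ moving at most $k_0$ users.
\end{lemma}

Let $S_i$ be the value of $S$ for user $i$. For a set $M$ of $k$ users, define the score
\[
F(M)=\sum_{\text{user-user pairs $e$ meeting }M}g(X_e,Y_e)+\sum_{i\in M}\min\{S_i,\log k\}.
\]
If $\bm q=\bm p$, let $F'(M)$ be the sum of $g(X_e,Y_e)$ over all pairs of either kind that meet $M$.

\begin{lemma}[Many users moved]\label{l:many}
Suppose that w.h.p.\ every set $M$ of size $k>k_0$ has $F(M)\ge k(\log n+4)$. Then $\sum\rho(\pi)\to0$, where the sum is over $\pi$ moving more than $k_0$ users. If $\bm q=\bm p$, the inequality may be replaced by $F'(M)\ge\log\bigl(\binom nkk!\bigr)+\epsilon k$ for a fixed $\epsilon>0$.
\end{lemma}

\begin{lemma}\label{l:typ}
If $\min\{\gamma_2,\gamma_3\}-\log n\to\infty$ and $K$ is a large enough absolute constant, then w.h.p.\ every set $M$ of size $k>k_0$ has $F(M)\ge k(\log n+4)$.
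\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ach}]
By Fact~\ref{f:del}, $n^2\theta\to0$ and $n\lambda\to0$. Take $K$ from Lemma~\ref{l:typ} and apply Lemmas~\ref{l:few} and~\ref{l:many}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:few}]
Let $\pi$ move a set $M$ of $k\le k_0$ users. Write $L(\pi)=L_\cF(\pi)\prod_cL_{c,M}$. Here $\cF$ is the set of pairs inside $M$, $c$ runs over the nontrivial cycles of $\pi$, and $L_{c,M}$ uses the rows of $c$ over the columns outside $M$. The factors are independent, so $\rho(\pi)\le B(\pi):=\prod_c\beta_{|c|}(P_k)$.

We have $\lambda(P_k)\le e^{K/2}\lambda$ and $\beta_2(P_k)\le e^K\beta$. So Fact~\ref{f:trace} gives $n^l\beta_l(P_k)\le e^{2K-Kl/2}n^2\beta$. There are at most $n^l$ cycles of length $l$, and $n^2\beta=o(\sqrt{\log n})$ by Fact~\ref{f:del}. Summing over sets of cycles,
\begin{equation}\label{eq:Bsum}
\sum_\pi e^{Kk/4}B(\pi)\le\exp\Bigl(e^{2K}n^2\beta\sum_{l\ge2}e^{-Kl/4}\Bigr)=n^{o(1)} .
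\end{equation}
Hence the permutations with $k>\log^2n$ contribute $o(1)$.

Let $k\le\log^2n$, and let $\sigma$ be the product of those cycles of $\pi$ with $L_{c,M}>1$. Then
\[
\frac{L(\pi)}{\cZ}\le\frac{L(\pi)}{L(\sigma)}=\frac{L_\cF(\pi)}{L_\cF(\sigma)}\prod_c\min\{1,L_{c,M}\}.
\]
Use this bound when $L_\cF(\sigma)\ge\frac12$, and use $\sqrt{L(\pi)}$ otherwise. The edges outside $\cF$ determine $\sigma$. Given them, the second case has probability at most $Ck^2\psiu$ by \eqref{eq:int}. Cauchy--Schwarz gives
\[
\rho(\pi)\le2\prod_c\theta_{|c|}(P_k)+Ck\sqrt{\psiu}\,B(\pi).
\]
The second terms sum to $o(1)$ by \eqref{eq:Bsum}. Facts~\ref{f:trace} and~\ref{f:del} give $n^l\theta_l(P_k)\le2n^2\theta e^{-K(l-2)/2}$. So the first terms sum to at most $2(\exp(O(n^2\theta))-1)=o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:many}]
Call $(X,Y)$ \emph{typical} if it satisfies all the assumed inequalities, and put $Y^\pi_e=Y_{\pi(e)}$. If $\pi$ is drawn with probabilities $L(\pi)/\cZ$, then $(X,Y^\pi)$ has the same law as $(X,Y)$, because we have resampled $Y$ given $X$ and the orbit of $Y$ under relabeling. So, at a total cost of $o(1)$, we may restrict the expectation defining $\rho(\pi)$ to the event that both $(X,Y)$ and $(X,Y^\pi)$ are typical.

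Let $\pi$ move a set $M$ of $k$ users, and let $F^\pi$ be the score computed from $(X,Y^\pi)$. The restricted expectation is at most
\begin{equation}\label{eq:both}
e^{-k(\log n+4)}\,\E\bigl[\sqrt{L(\pi)}\,e^{(F(M)+F^\pi(M))/2}\bigr].
\end{equation}
This expectation factors over the orbits of user-user pairs meeting $M$ and over the cycles of $\pi$ in $M$.

An orbit of length $l$ contributes $\tr(Z_gZ_g^\top)^l\le1+(C\psiu)^l$, by Fact~\ref{f:score}. At most $k/2$ orbits have length one, and there are at most $kn$ orbits. Their product is $e^{o(k)}$.

A cycle of length $l$ contributes $\tr(Z_fZ_f^\top)^l$, where $Z_f$ has entries $(\bm q^{\otimes m}\min\{e^S,k\})^{1/2}$. This matrix is entrywise at most $(\bm q^{\otimes m}e^\imath)^{1/2}+(\bm q^{\otimes m}e^A)^{1/2}$, and both summands have norm one. Its squared Frobenius norm is at most $k$. So the cycle contributes at most $4^lk$. Summing over the permutations of $M$ gives at most
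\[
4^k\sum_\pi k^{\#\text{cycles}}=4^kk(k+1)\cdots(2k-1)\le16^kk!.
\]
Thus \eqref{eq:both} sums to at most $\sum_{k>k_0}(17e^{-4})^k=o(1)$.

For $F'$, treat the user-attribute pairs like user-user pairs. Since $(n+m)\psiu^2\to0$, each expectation is $e^{o(k)}$, and the sum is at most $\sum_{k>k_0}e^{-\epsilon k+o(k)}=o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:typ}]
Let $K'$ be a large absolute constant, and take $K$ much larger than $K'^2$. Fix $k$ with $k_0<k\le n$, and put
\[
U=nJ,\qquad\Gamma=U-n\psiu,\qquad B=\log n+K'-U,\qquad x=kU/(2n)\ge K/8 .
\]
Note that $U=O(\log n)$. Let $f_i=\min\{S_i,\log k\}$, and let $V(M)$ be the sum of $g-J$ over the $kn-k(k+1)/2$ user-user pairs meeting $M$. Then
\begin{equation}\label{eq:F}
F(M)=k(\log n+K'-o(1))+\sum_{i\in M}(f_i-B-x)+V(M).
\end{equation}

\emph{\textbf{Step 1: consequences of the hypotheses.}} The condition on $\gamma_2$ gives $S\ge A\ge B+\Gamma+1$. Since $n\psiu\ge K/4$, we also have $\log(n/k)\le4n\psiu/K\le n\psiu-K'$. Hence
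\begin{equation}\label{eq:floor}
f_i\ge B+\Gamma .
\end{equation}
Next, $\bar S(\alpha)\ge B+\alpha U/2$ for all $\alpha\in(0,1]$. If $J=\Iu$ and $\alpha\ge1/n$, this is the condition on $\gamma_3$. Otherwise $\alpha U/2\le\Gamma+1$ by Fact~\ref{f:score}(i), and we use $S\ge B+\Gamma+1$.

Let $S'=B+Ut$ with $t$ uniform on $[0,1]$. Since $\E(y-S)_+=\sup_\alpha\alpha(y-\bar S(\alpha))$, we get $\E(y-S)_+\le\E(y-S')_+$ for every $y$. Therefore
\begin{equation}\label{eq:icv}
\E\varphi(S)\le\E\varphi(S')\quad\text{for every convex nonincreasing }\varphi .
\end{equation}
For $\eta\in\{\frac12,1\}$ define
\[
\Phi_\eta=\min_{|M|=k}\Bigl\{\eta\sum_{i\in M}(f_i-B-x)+V(M)\Bigr\}.
\]
Let $\Phi'_\eta$ be the same quantity with the $S_i$ replaced by independent copies $B+Ut_i$ of $S'$.

\emph{\textbf{Step 2: a bound for $\Phi'_\eta$.}} Relabel the users so that $t_1<\dots<t_n$. This does not change the law of $V$. By Hoeffding's inequality, $t_i\ge i/n-n^{-1/3}$ for all $i$, except with probability $ne^{-2n^{1/3}}$. In that case $B+Ut_i\ge s_i-o(1)$, where
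\[
s_i=B+\frac U{2n}(i+\min\{i,k\}).
\]
Since $x\ge1$, we have $\log(n/k)\le(1-k/n)U/2$. So $s_i-\log k\le K'-(1-i/n)U/2$, and
$\sum_i(s_i-\log k)_+\le K'+K'^2k/x\le k$.
Put $d(M)=\sum_{i\in M}i-k(k+1)/2$. It follows that
\begin{equation}\label{eq:gain}
\sum_{i\in M}\bigl(\min\{B+Ut_i,\log k\}-B-x\bigr)\ge\frac{U\,d(M)}{2n}-2k .
\end{equation}

The number of $k$-sets with $d(M)=d$ is at most the number of partitions of $d$, which is at most $e^{3\sqrt d}$. Each such set has $|M\triangle[k]|\le2\sqrt d$, so $V(M)-V([k])$ has at most $2n\sqrt d$ terms. Apply Fact~\ref{f:score}(iii) with $\tau=3\sqrt d+\sqrt n$ and take a union bound. Except with probability $n^3e^{-\sqrt n}$, all $k$-sets satisfy
\[
V([k])\ge-k,\qquad V(M)-V([k])\ge-C\sqrt{1+\Gamma}\,\bigl(\sqrt{d(M)}+\sqrt n\bigr).
\]
Now $\sqrt{(1+\Gamma)n}=o(k)$, and $Ud/(4n)-C\sqrt{(1+\Gamma)d}\ge-C^2(1+\Gamma)k/(2x)$ for all $d$. With \eqref{eq:gain}, this gives an absolute constant $C_0$, independent of $K$ and $K'$, such that
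\[
\prob(\Phi'_\eta<y_0)\le e^{-n^{1/4}},\qquad y_0=-C_0k(1+\Gamma/x).
\]

\emph{\textbf{Step 3: comparison.}} The second moment of $\Phi'_\eta$ is polynomially bounded in $n$. So Cauchy--Schwarz gives $\E(y_0-\Phi'_\eta)_+\le n^{-2}$. The function $(y_0-\Phi_\eta)_+$ is convex and nonincreasing in each $S_i$. Applying \eqref{eq:icv} one coordinate at a time gives $\E(y_0-\Phi_\eta)_+\le n^{-2}$. Hence w.h.p.\ $\Phi_\eta\ge y_0-1$ for all $k$ and both $\eta$.

If $\Gamma\le2x$, use $\eta=1$. The last two terms of \eqref{eq:F} then total at least $-3C_0k-1$. If $\Gamma>2x$, use $\eta=\frac12$. By \eqref{eq:floor}, the remaining half of the sum is at least $k\Gamma/4\ge C_0k\Gamma/x$, so the same bound holds. Taking $K'=3C_0+5$ completes the proof.
\end{proof}

\section{Proof of the refined threshold}\label{sec:seed}

\begin{proof}[Proof of Theorem~\ref{thm:seed}]
Let $N=n+m$. By \eqref{eq:range}, $N\psiu^2\to0$. So $R\to1$, $n\lambda\to e^{-\Delta_1}$ and $n^2\beta\to e^{-2\Delta_1}$. The case $\Delta_1=-\infty$ follows from Theorem~\ref{thm:con}, so assume $\Delta_1>-\infty$. Then $N\psiu\to\infty$. By \eqref{eq:psit}, $\mu\to\infty$ implies $\mu\min\{1,w^2\}\to\infty$.

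\emph{\textbf{Part (b).}} If $\Delta_2<-1$, then $\Iu<3\psiu$, and Lemma~\ref{l:genie} applies with $\cA$ the sure event. If $\Delta_1<0$ and $\mu\to\infty$, then Lemmas~\ref{l:dich} and~\ref{l:long} apply with $\kappa=1$.

\emph{\textbf{Part (c).}} As in the proof of Lemma~\ref{l:dich}, $\theta/\beta\ge(1-8\sqrt{ab})^N=\Omega(1)$. So Lemma~\ref{l:trans} applies.

\emph{\textbf{Part (a).}} Fix $0<K<\Delta_1$. Put $U=nJ$, $\Gamma=N(J-\psiu)$ and $h=NJ-\log n\ge\Gamma$. We first show that $n^2\theta\to0$ and $h\to\infty$. Both are clear if $\Delta_1=\infty$, so suppose $\Delta_1<\infty$ and $\mu\to\infty$. By \eqref{eq:psit},
\[
\frac\theta\beta\le\int e^{-8\mu\sin^2(wt/2)}\frac{2\,dt}{\pi(1+4t^2)}\to0,
\]
because the set where $|\sin(wt/2)|\le\epsilon\min\{1,w\}$ has Cauchy measure $O(\epsilon)$, uniformly in $w$.

If $J\ge3\psiu$, then $\Gamma\to\infty$. Otherwise $g=\log\ell$, and \eqref{eq:basic} gives
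\[
\tfrac12(J-\psiu)\ge\E\bigl[e^{-g/2}-1+g/2\bigr]\ge\frac1C\sum_{x,y}\sqrt{p_{xy}\bar p_{xy}}\,\min\{1,g(x,y)^2\}.
\]
Here $p_{xy}\bar p_{xy}\ge ab$ for every $x,y$, and some $|g(x,y)|$ is at least $w/4$. So again $\Gamma\to\infty$, and hence $h\to\infty$.

Lemma~\ref{l:few} now applies, and it remains to verify the condition on $F'$ in Lemma~\ref{l:many}. By $\Delta_2>-1$ and Fact~\ref{f:score}(i), $h-U/2\ge3\epsilon-1$ for some fixed $\epsilon\in(0,\frac13)$. Let $|M|=k=\alpha n>k_0$ and $j=\min\{k,n-k\}$. Then
\[
\E F'(M)=k(\log n+h-\alpha U/2-o(1))\ge k\bigl(\log n-1+3\epsilon+(1-\alpha)h-o(1)\bigr).
\]
Either $F'(M)$ or $F'([n])-F'(M)$ has at most $jN$ terms, and $F'([n])$ is w.h.p.\ within $n^{2/3}$ of its mean. Apply Fact~\ref{f:score}(iii) with $\tau=j\log(en/j)+\sqrt n$ and take a union bound. W.h.p., for all such $M$,
\[
F'(M)\ge\E F'(M)-C\sqrt h\,j\log(en/j)-o(k).
\]
If $\alpha\le\frac12$, then $1/\alpha\le4U/K=O(h)$. So $F'(M)\ge k(\log n+h/2-O(\sqrt h\log h))$, which suffices because $\binom nkk!\le n^k$. If $\alpha>\frac12$, put $z=1-\alpha$ and use $\log(\binom nkk!)\le j\log(en/j)+k(\log n-1+o(1))$. This gives
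\[
\frac1k\Bigl[F'(M)-\log\Bigl(\binom nkk!\Bigr)\Bigr]\ge3\epsilon+z\bigl(h-C\sqrt h\log(e/z)\bigr)-o(1).
\]
The middle term is negative only for $z\le e^{1-\sqrt h/C}$, and there it is $o(1)$. So the right side is at least $\epsilon$.
\end{proof}

\section{Conclusion and Future Work}

We located the threshold for exact alignment of attributed \er\ pairs up to $\pm\omega(1)$ for all parameters, and we found the additive constants for seeded and unseeded pairs. We have not determined the limit of $\Ps$ in general when $\gamma-\log n$ stays bounded, nor the behavior at the boundary values $\Delta_1=0$ and $\Delta_2=-1$ of Theorem~\ref{thm:seed}. Our results place no limit on computation. It would also be interesting to know whether long cycles remove the $\log\log n$ term from the Gaussian converses of \cite{Gan,YG}.

\appendices
\section{Proofs of Facts~\ref{f:trace}--\ref{f:score}}\label{app:facts}

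\begin{proof}[Proof of Fact~\ref{f:trace}]
Let $Z_t=(P(x,y)^{1/2+\ii t})$, and let $\nu$ be the Cauchy law with density $2/(\pi(1+4t^2))$. Its characteristic function is $e^{-|s|/2}$, so $\min\{1,L\}=\int L^{1/2+\ii t}\,d\nu(t)$ for $L>0$. Expanding the expectation gives $\E L_k^{1/2+\ii t}=\tr(Z_tZ_t^*)^k$. Hence
\begin{equation}\label{eq:fourier}
\theta_k(P)=\int\tr(Z_tZ_t^*)^k\,d\nu(t).
\end{equation}
The matrix $Z_tZ_t^*$ is positive semidefinite. Its norm is at most $\lambda(P)$, since $|Z_t|=Z$ entrywise. This proves the claims on $\beta_k$ and $\theta_k$.

Given row $1$, the conditional mean of $L^{1/2+\ii t}$ is $(Z_tZ_t^*Z_t)(x_1,y_1)/Z_t(x_1,y_1)$. Its squared $L^2(P)$ norm is $\tr(Z_tZ_t^*)^3$. The variables $L,L'$ are conditionally independent given row $1$. Taking $t=0$ gives $\E\sqrt{LL'}=\beta_3(P)$, and Jensen's inequality for $\nu$ gives the last claim.
\end{proof}

\begin{proof}[Proof of Fact~\ref{f:del}]
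For one user column, $\tr(Z_tZ_t^*)^2=1-2|\det Z_t|^2=1-2\psiu(t)$, and similarly for an attribute. Traces and norms multiply over columns. With \eqref{eq:range} and \eqref{eq:fourier}, this gives the formulas for $\theta,\lambda,\beta$ and the claims on $\beta_2(P_j)$ and $\lambda(P_j)$.

By \eqref{eq:psit} and \eqref{eq:range}, the integrand defining $\theta$ is at least $\beta/C$ for $|t|\le(\log n)^{-1/2}$. So $\beta\le C\theta\sqrt{\log n}$. Moreover,
\[
0\le\theta_2(P_j)-\theta\le\beta_2(P_j)\int\min\{1,2j(1+4t^2)\psiu\}\,d\nu(t)\le C\beta\sqrt{j\psiu}=o(\theta).
\]
Finally, $L_\cF(\pi)$ is a likelihood ratio of positive laws, so it has mean one. Fact~\ref{f:trace}, applied to each orbit, gives $\E\sqrt{L_\cF(\pi)}\ge\lu^{|\cF|}\ge1-2|\cF|\psiu$. This proves \eqref{eq:int}.
\end{proof}

\begin{proof}[Proof of Fact~\ref{f:mom}]
Let $\varphi(y)=e^y-1-y$. The hypothesis gives $\E\varphi(-\zeta/2)\le\E\zeta/2$. For $y\le W$ we have $y^2\le CW\varphi(-y/2)$. For $z$ in the stated ranges, $\varphi(-zy)\le4z^2\varphi(-y/2)$ if $y\le0$, and $\varphi(-zy)\le Cz^2y^2$ if $0\le y\le W$. Now use $\log\E e^{-z\zeta}\le-z\E\zeta+\E\varphi(-z\zeta)$.
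\end{proof}

\begin{proof}[Proof of Fact~\ref{f:score}]
Write $\bar x=1-x$. We have $|p_{xy}-\bar p_{xy}|=a-b$, $p_{xy}\ge p_{xy}p_{\bar x\bar y}$ and $\bar p_{xy}\ge p_{x\bar y}p_{\bar xy}$. So $(\sqrt{p_{xy}}-\sqrt{\bar p_{xy}})^2\le\psiu$, and
\begin{equation}\label{eq:hell}
\E_{\bar{\bm p}}(\sqrt\ell-1)^2\le4\psiu .
\end{equation}

(i) We have $J=\E_{\bar{\bm p}}[\ell g-\ell+1]$ and $0\le\ell g-\ell+1\le C(\sqrt\ell-1)^2$. So $J\le C\psiu$. If $g=\log\ell$, then $J=\Iu\ge\psiu$. Otherwise exactly one entry of $\ell$ exceeds $e^4$. It is diagonal, say at $11$, and $J\ge3p_{11}\ge3\psiu$.

(ii) The matrix $Z_g$ is entrywise at most $\bm p/\sqrt{\bar{\bm p}}$, which has norm one by Cauchy--Schwarz. Its second singular value is at most its Frobenius distance from the rank-one matrix $\sqrt{\bar{\bm p}}$. The square of this distance is $\E_{\bar{\bm p}}(\sqrt{\ell e^g}-1)^2\le C\psiu$, by \eqref{eq:hell}.

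(iii) If $g=\log\ell$, then Fact~\ref{f:mom} applies to $\zeta=g-\psiu$, by \eqref{eq:basic}. Otherwise $\E e^{-g/2}\le\sqrt{1-p_{11}}+e^{-2}p_{11}\le1$, so it applies to $\zeta=g$, and $J\le\frac32(J-\psiu)$. In both cases $\E V^2\le Cj\Gamma$ and $\log\E e^{-zV}\le Cz^2j\Gamma$ for $|z|\le\frac12$. Apply Chernoff's bound with $z=1/(C(1+\Gamma))$ and with $z=1/(2\sqrt{1+\Gamma})$.
\end{proof}

\section{Proof of Corollary~\ref{cor}}\label{app:cor}
Put $A_0=-\frac m2\log(1-2\psia)$. Since $1-2\psia=\la^2+(1-\la)^2$, we have $A\ge A_0$. So $\gamma_2\ge n\psiu+A_0$ and $\gamma_3\ge n\Iu/2+A_0$. By \eqref{eq:psit}, $\gamma_1\ge n\psiu+A_0$. The first claim now follows from Theorem~\ref{thm:ach}. Fact~\ref{f:del} gives $\gamma_1\le n\psiu+A_0+\frac14\log\log n+O(1)$, so the second follows from Theorem~\ref{thm:con}.\hfill$\square$

\end{document}
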